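\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\F}{\mathbb{F}}

\title{Dornhoff's conjecture beyond Fitting height three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an M-group of odd order. We prove that every subnormal subgroup of $G$ is an M-group if $G/F_2(G)$ is supersolvable, or if $G/F(G)$ is an extension of a group with abelian Sylow subgroups by a supersolvable group. It is enough to assume that $G$ is a pseudo-M-group in the sense of Isaacs. In particular, for these groups the two notions coincide.
\end{abstract}

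\paragraph{AI disclosure.}
This note was written by Claude, a language model made by Anthropic. No one else has checked its proofs.

\section*{\centering Introduction}

\begin{conjecture}[{Dornhoff's question \cite{Do} in odd order; see \cite{HH}}]
Every normal subgroup of an M-group of odd order is an M-group.
\end{conjecture}

An \emph{M-group} is a finite group whose irreducible characters are all monomial. In even order there are counterexamples, due to Dade \cite{Da73} and van der Waall. This note does not settle the conjecture in general. It proves it for groups that satisfy the following condition for every prime $p$. We call a solvable group \emph{$p$-supersolvable} if its $p$-chief factors are cyclic.

\begin{itemize}
\item[$(*_p)$] There are normal subgroups $D\le B\le K$ of $G$ such that $D$ and $K/B$ are $p$-groups, $B/D$ is a $p'$-group, $G/K$ is $p$-supersolvable, and either
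\[
\text{(a) } K/B \text{ is abelian,}\qquad\text{or}\qquad\text{(b) } B/D \text{ is nilpotent.}
\]
\end{itemize}

Following Isaacs \cite{Is84}, a \emph{pseudo-M-group} is a group in which, for each irreducible character $\chi$ and each prime $p$, some character of $p'$-degree of a subgroup induces $\chi$. Every M-group is a pseudo-M-group.

\begin{theorem}
Let $G$ be a pseudo-M-group of odd order that satisfies $(*_p)$ for every prime $p$. Then every subnormal subgroup of $G$, including $G$ itself, is an M-group.
\end{theorem}

Write $F=F(G)$ and $F_2/F=F(G/F)$. The two cases in the abstract arise with $D=O_p(G)$.
\begin{itemize}
\item If $G/F_2$ is supersolvable, take $B=F$ and $K/B=O_p(G/F)$. Then (b) holds.
\item If $N/F\trianglelefteq G/F$ has abelian Sylow subgroups and $G/N$ is supersolvable, take $B/F=O_{p'}(N/F)$ and $K/B=O_p(N/B)$. Then $N/K$ is a $p'$-group and (a) holds.
\end{itemize}
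The second class has unbounded Fitting height, and the Sylow subgroups of $F$ and of $G/N$ are arbitrary. The choice between (a) and (b) may also vary with $p$.

The conjecture was proved by Parks for nilpotent-by-supersolvable groups \cite{Pa}, by Gunter for groups with a Sylow tower \cite{Gu}, by Loukaki for groups of order $p^aq^b$ \cite{Lo01}, and recently by Huang and Hua for groups of Fitting height at most $3$ \cite{HH}. The Theorem contains the first and the last of these results. Huang and Hua show that in height $3$ all primitive inducers of irreducible characters are linear. They also give an M-group of height $4$ for which this fails, and that group satisfies the hypothesis of the Theorem.

We use the reductions of Dade and Loukaki \cite{Da81,DL}. We also use Loukaki's idea of replacing a character of a normal $p'$-subgroup $M$ by one that extends further and has the same stabilizer in the next $p$-layer. In \cite{Lo01,HH} the replacement comes from regular orbits, with $M$ nilpotent, and for alternative (b) we quote it from \cite{HH}. The new step is alternative (a), where $M$ is arbitrary. There we find the replacement by counting conjugacy classes in cosets of $M$.

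\section{The tools}

All groups below have odd order, and so are solvable.

\subsection{Triples and limits}

A \emph{triple} $(G,Z,\zeta)$ consists of a group $G$, a central subgroup $Z$ and a faithful linear character $\zeta$ of $Z$. Let $Z\le L\trianglelefteq G$. If $A\trianglelefteq G$ is abelian with $Z\le A\le L$, and $\lambda\in\Irr(A|\zeta)$, we call
\[
(G_\lambda/\ker\lambda,\ A/\ker\lambda,\ \lambda)
\]
an \emph{$L$-reduction} of the triple. The \emph{trace} of a subgroup $H$ is the image of $H\cap G_\lambda$, and we often keep the name $H$ for it. We reduce \emph{along} an irreducible character of $G$, or of $L$, by choosing $\lambda$ under that character and passing to its Clifford correspondent. Repeated $L$-reductions end in an \emph{$L$-limit}, a triple in which the only possible choice is $A=Z$.

A symplectic module is \emph{anisotropic} if it has no nonzero totally isotropic submodule, and \emph{hyperbolic} if it has a submodule $U$ with $U=U^\perp$. We quote three facts.

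\begin{itemize}
\item[(F1)] In an $L$-limit, let $E$ be the Sylow $p$-subgroup of $F(L)$. Then $V=E/(E\cap Z)$, with the form $\zeta([u,v])$, is an anisotropic symplectic $\F_pG$-module \cite[Lemmas 10.34 and 10.36]{Is18}. So $V$ is a direct sum of nondegenerate, hence noncyclic, irreducible submodules, and $E$ has just one irreducible character over $\zeta_{E\cap Z}$. When $L=E$ we call $V$ the \emph{module of the limit}.
\item[(F2)] A symplectic $\F_pG$-module, with $p$ odd, is hyperbolic if it is hyperbolic for every cyclic $p'$-subgroup of $G$. This combines \cite[Theorem A]{Lo03} and \cite[Theorem 3.2]{Da81}.
\item[(F3)] If $Z$ is a $p$-group, then $\Irr(G|\zeta)$ contains a character of $p$-power degree. A primitive character of $p'$-degree is the product of a linear character of $p$-power order and a character with values in a cyclotomic field of conductor prime to $p$. Both statements belong to Gajendragadkar's theory of special characters; see \cite[Chapter 2]{Is18}.
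\end{itemize}

The first lemma is standard.

\begin{lemma}\label{lem:cliff}
Let $A\trianglelefteq G$ be abelian, and let $\chi\in\Irr(G)$ lie over $\lambda\in\Irr(A)$. If $\chi$ is induced from a primitive character of degree $d$, then its Clifford correspondent over $\lambda$ is induced from a character of degree $d$.
\end{lemma}

\begin{proof}
Let $\chi=\phi^G$ with $\phi\in\Irr(H)$ primitive of degree $d$. After conjugation, the irreducible character $\phi^{HA}$ lies over $\lambda$. By primitivity $\phi_{H\cap A}=d\lambda_0$ with $\lambda_0$ linear. So $(\phi^{HA})_A=d\lambda_0^A$ contains $\lambda$ exactly $d$ times, and the Clifford correspondent of $\phi^{HA}$ over $\lambda$ has degree $d$. Inducing it to $G_\lambda$ gives a character that lies over $\lambda$ and induces $\chi$.
\end{proof}

Suppose $G=HZ$. Intersection with $H$ and restriction to $H$ identify the subgroups over $Z$, their characters over $\zeta$, and the induction maps between them, with the same objects for $(H,H\cap Z,\zeta_{H\cap Z})$. We call two triples, each with its subgroup $L$, \emph{equivalent} if they are linked by such steps and by isomorphisms. Equivalent triples have equivalent reductions. The next lemma is a form of the main theorem of \cite{DL}.

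\begin{lemma}\label{lem:order}
Let $A\trianglelefteq G$ be abelian with $Z\le A\le L$. Then every $L$-limit is equivalent to one whose first reduction uses $A$. Consequently, if $Z\le L_0\le L$ with $L_0\trianglelefteq G$, every $L$-limit is equivalent to an $L$-limit of an $L_0$-limit.
\end{lemma}

\begin{proof}
We use induction on $|G:Z|$, and may assume $A>Z$. Let the first nontrivial reduction leading to the given limit use $A'$ and $\lambda'$. Any reduction can be performed in stages, so by induction we may assume that $A/Z$ and $A'/Z$ are chief factors.

Suppose $[A,A']=1$. By induction, the second reduction may be taken to use the trace of $AA'$. The first two reductions together form a reduction that uses $AA'$, and this can be performed by using $A$ first.

Suppose $[A,A']\ne1$. Then $A\cap A'=Z$, and $\zeta([a,a'])$ is a nondegenerate pairing of $A/Z$ with $A'/Z$. So $A'/Z$ acts regularly on $\Irr(A|\zeta)$, and $A/Z$ acts regularly on $\Irr(A'|\zeta)$. Choose $\lambda\in\Irr(A|\zeta)$ and put $H=G_\lambda\cap G_{\lambda'}$. Then $G_\lambda=HA$, $G_{\lambda'}=HA'$ and $H\cap A=H\cap A'=Z$. Hence both reductions are equivalent to $(H,Z,\zeta)$.

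The last assertion follows by repeating the first.
\end{proof}

Call a triple \emph{$p$-monomial} if every member of $\Irr(G|\zeta)$ is induced from a character of $p'$-degree. By Lemma~\ref{lem:cliff}, this property passes to reductions. When $Z$ is a $p$-group, call the triple \emph{good} if $\Irr(G|\zeta)$ contains a monomial character of $p$-power degree.

\begin{lemma}\label{lem:good}
Let $(G,Z,\zeta)$ be a triple in which $Z$ is a $p$-group.
\begin{enumerate}
\item If the triple is $p$-monomial, or if $G$ is $p$-supersolvable, then the triple is good.
\item Let $J\ge Z$ be a normal $p$-subgroup. If all $J$-limits are good, then so is every triple reached by zero or more $J$-reductions.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F3) there is $\chi\in\Irr(G|\zeta)$ of $p$-power degree. Any character of $p'$-degree that induces $\chi$ is linear. If $G$ is $p$-supersolvable, then $G/O_{p'}(G)$ is supersolvable, hence an M-group, and we apply (F3) to this quotient. This proves (1).

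For (2), take a triple reached by $J$-reductions and reduce it further along a character of $p$-power degree. Each inertia group has $p$-power index. So a monomial character of $p$-power degree of the resulting limit induces one of the given triple.
\end{proof}

\subsection{An obstruction to monomiality}

The following lemma is a variant of the arguments in \cite{Da81}.

\begin{lemma}\label{lem:obs}
Let $E$ be a normal $p$-subgroup of $G$, and let $(G,Z,\zeta)$ be a good $E$-limit with module $V$. If $L\trianglelefteq G$ centralizes every noncyclic $p$-chief factor of $G/E$, then $L$ centralizes $V$. In particular, if $G/E$ is $p$-supersolvable, then $V=0$.
\end{lemma}

\begin{proof}
Suppose that $L$ does not centralize $V$. Since $V$ is semisimple, $L/C_L(V)$ has no nontrivial normal $p$-subgroup, so $R=O_{p'}(L/C_L(V))\ne1$. Replace $L$ by the preimage of $R$, and $E$ by the preimage of $[V,R]$. The hypotheses persist, and now $L$ acts on $V\ne0$ as a $p'$-group with $C_V(L)=0$.

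Let $\chi=\nu^G\in\Irr(G|\zeta)$ have $p$-power degree, where $\nu$ is a linear character of $H$. Consider two operations: an $E$-reduction along $\chi$, and the replacement of $(G,\chi)$ by $(HE,\nu^{HE})$. Each involves a subgroup of $p$-power index. Each leaves us with a monomial irreducible character of $p$-power degree, by Lemma~\ref{lem:cliff}. Apply them as long as $|G:Z|$ decreases, and mark the final objects with a subscript $1$. Then $G_1=H_1E_1$, and $V_1=E_1/Z_1$ is anisotropic. Moreover $V_1=U^\perp/U$ for a totally isotropic subspace $U$ of $V$ that is invariant under a subgroup of $p$-power index in $G$.

Since $\nu_1^{G_1}$ is irreducible, $Z_1\le H_1$ and $\nu_1$ is faithful on $Z_1$. So $H_1\cap E_1$ is an abelian normal subgroup of $G_1$, and it equals $Z_1$.

We show that $V_1=0$. Otherwise let $W=Y/Z_1$ be an irreducible submodule of $V_1$, and put $C=C_{H_1}(W)$. Commutation with $Y$ gives an $H_1$-equivariant homomorphism
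\[
C/Z_1\longrightarrow\operatorname{Hom}(W,Z_1)\cong W.
\]
If it is nontrivial, then $W$ is isomorphic to a noncyclic chief factor of $H_1/Z_1\cong G_1/E_1$. This group embeds in $G/E$, so the trace of $L$ centralizes $W$. But the trace comes from a subgroup of $p$-power index in $L$, which induces the same $p'$-group on $V$ as $L$ does. It therefore has no nonzero fixed point on any section of $V$. Hence the homomorphism is trivial, and $C$ centralizes $Y$.

The group $Y$ has odd order and class $2$, so $u+v=uv[v,u]^{1/2}$ makes it an abelian group on which $H_1/C$ acts. Let $Q$ be a minimal normal subgroup of $H_1/C$. Then $Q$ is a $p'$-group with $C_W(Q)=0$, so additively $Y=Z_1\oplus[Y,Q]$, with both summands $H_1$-invariant. Take $0\ne e\in[Y,Q]$. An element of $H_1\cap H_1^e$ fixes $e$ modulo $H_1\cap E_1=Z_1$, and so it fixes $e$. Thus $\nu_1$ and $\nu_1^e$ agree on $H_1\cap H_1^e$, although $e\notin H_1$. This contradicts Mackey's irreducibility criterion.

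So $U=U^\perp$. Every cyclic $p'$-subgroup of $G$ has a conjugate that stabilizes $U$. By (F2), $V$ is hyperbolic, which is impossible for a nonzero anisotropic module. For the last assertion take $L=G$ and use (F1).
\end{proof}

\subsection{Coprime action}

Let $(SA,Z,\zeta)$ be a triple in which $S\ge Z$ is a normal $p$-subgroup and $A$ is an abelian $p'$-subgroup. An $A$-invariant $\delta\in\Irr(S|\zeta)$ extends to $SA$, and its extensions differ by linear characters. Call $\delta$ \emph{$A$-monomial} if these extensions are monomial. Equivalently, $\delta$ is induced from an $A$-invariant linear character of an $A$-invariant subgroup of $S$.

By Glauberman's lemma \cite[Lemma 13.8]{Is76}, we can reduce $S$ along $\delta$ using only $A$-invariant linear characters. We call such reductions \emph{$A$-invariant}. For $b\in A$, let $\delta_b\in\Irr(C_S(b))$ be the Glauberman correspondent of $\delta$ for the action of $\langle b\rangle$.

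\begin{lemma}\label{lem:coprime}
With this notation, the following hold.
\begin{enumerate}
\item Suppose that $A$-invariant reductions along $\delta$ lead to a triple in which $V=S/Z$ is a nondegenerate symplectic module. Then $\delta$ is $A$-monomial if and only if $V$ is hyperbolic for $A$.
\item If $\delta$ is not $A$-monomial, then it is not $\langle x\rangle$-monomial for some $x\in A$.
\item If $\delta$ is $A$-monomial, then so is every $\delta_b$. If it is not, there is $A_1\le A$ with $A/A_1$ cyclic such that no $\delta_b$ with $b\in A_1$ is $A$-monomial.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), Lemma~\ref{lem:cliff} lets us work in the final triple. There the linear characters that induce $\delta$ are the extensions of $\zeta$ to the preimages of the subspaces $U=U^\perp$. If $U$ is $A$-invariant, then so is one of these extensions, by coprimeness.

Now continue the reductions to an $S$-limit, with anisotropic module $V$. By (1), $\delta$ is $A$-monomial if and only if $V=0$. So (2) follows from (F2) and (1).

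The Glauberman correspondence commutes with the Clifford correspondence \cite[Theorem A]{IN}. Hence the fixed points of $b$ in these reductions give $A$-invariant reductions of $C_S(b)$ along $\delta_b$, ending with the anisotropic module $C_V(b)$. So $\delta_b$ is $A$-monomial if and only if $C_V(b)=0$. This proves (3), with $A_1$ the kernel of $A$ on an irreducible submodule of $V$.
\end{proof}

\subsection{Classes in a coset}

Let $M\trianglelefteq G$ be a $p'$-group. For $\mu\in\Irr(M)$, choose a projective representation $\mathcal P$ of $G_\mu$ associated with $\mu$, and let $\alpha$ be its factor set on $G_\mu/M$. For commuting $a,b\in G_\mu/M$ put
\[
\omega_\mu(a,b)=\alpha(a,b)/\alpha(b,a).
\]
This is a linear character of the centralizer of either variable, and an alternating bicharacter on each abelian subgroup.

Let $U\le G/M$ be a $p$-subgroup, and let $\tilde U$ be a Sylow $p$-subgroup of its preimage. Put $G^*=N_G(\tilde U)$ and $M^*=C_M(\tilde U)$, and identify $G^*/M^*$ with $N_{G/M}(U)$. We need a theorem of Dade \cite{Da80}; see also \cite{Tu}.

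\begin{itemize}
\item[(F4)] The Glauberman correspondence $\mu\mapsto\mu^*$, from the $U$-invariant members of $\Irr(M)$ to $\Irr(M^*)$, is $G^*$-equivariant. The factor sets of $\mu$ and $\mu^*$ are cohomologous on their common stabilizer in $G^*/M^*$. In particular $\omega_\mu=\omega_{\mu^*}$ there.
\end{itemize}

An \emph{$M$-class} is an orbit of $M$ acting on $G$ by conjugation.

\begin{lemma}\label{lem:count}
Let $a,b\in G/M$ commute. Let $R\le G/M$ be a $p$-subgroup that is normalized by $a$ and centralized by $b$, and let $U\le R$.
\begin{enumerate}
\item The sum of $\omega_\mu(a,b)$, over the $\mu\in\Irr(M)$ that are fixed by $a$ and $b$ and have $R_\mu=U$, is the number of $a$-invariant $M$-classes in the coset $b$ whose stabilizer in $R$ is $U$. In particular it is nonnegative.
\item Let $M_0\le M$ be normal in $G$. If some $a$-invariant $M$-orbit on $\Irr(M_0)$ has stabilizer $U$ in $R$, then some $a$-invariant $\mu\in\Irr(M)$ has $R_\mu=U$.
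\end{enumerate}
\end{lemma}

\begin{proof}
For $b$-invariant $\mu$, let $f_\mu(g)=\operatorname{tr}\mathcal P(g)$ for $g$ in the coset $b$. These functions form a basis of the $M$-invariant functions on that coset. The element $a$ permutes the lines they span, and it multiplies $f_\mu$ by $\omega_\mu(a,b)$ when it fixes $\mu$. Computing the trace of $a$ in two ways gives
\begin{equation}\label{eq:trace}
\sum_{\mu\text{ fixed by }a,b}\omega_\mu(a,b)=\#\{a\text{-invariant $M$-classes in }b\}.
\end{equation}

All stabilizers in the statement are $a$-invariant, so let $U$ be $a$-invariant. Since $b$ centralizes $U$, the set $b\cap G^*$ consists of the elements of $b$ that centralize $\tilde U$. By Glauberman's lemma \cite[13.8 and 13.9]{Is76}, intersection with $G^*$ is a bijection from the $U$-invariant $M$-classes in $b$ to the $M^*$-classes in $b\cap G^*$. Apply \eqref{eq:trace} to $M^*\trianglelefteq G^*$ and use (F4). We get
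\[
\sum_{\mu\text{ fixed by }a,b,U}\omega_\mu(a,b)=\#\{M\text{-classes in $b$ fixed by $a$ and $U$}\}.
\]
M\"obius inversion over the $a$-invariant subgroups of $R$ proves (1).

In the same way, the $U$-invariant $M$-orbits on $\Irr(M_0)$ correspond to the $M^*$-orbits on $\Irr(M_0\cap M^*)$, and the $U$-invariant $M$-classes in $M_0$ correspond to the $M^*$-classes in $M_0\cap M^*$. Both sets index bases, permuted by $a$, of the $M^*$-invariant functions on $M_0\cap M^*$. So $a$ has equally many fixed points on them. By M\"obius inversion, the hypothesis of (2) gives an $a$-invariant class of $M$ with stabilizer $U$. Now (1), with $b=1$, gives $\mu$.
\end{proof}

\section{Three claims}

\begin{claim}\label{cl:main}
Let $(G,Z,\zeta)$ be a $p$-monomial triple in which $Z$ is a $p$-group. Let $M\le K$ be normal subgroups with $Z\le K$, such that $M$ is a $p'$-group, $P=K/M$ is a $p$-group and $G/K$ is $p$-supersolvable. Assume that
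\[
\text{(a) $P'$ acts trivially on $\Irr(M)$,}\qquad\text{or}\qquad\text{(b) $M$ is nilpotent.}
\]
If $\mu\in\Irr(M)$ and $\delta\in\Irr(P_\mu|\zeta)$ are fixed by a $p'$-element $x\in G/M$, then $\delta$ is $\langle x\rangle$-monomial.
\end{claim}

\begin{proof}
Choose a counterexample $(\mu,\delta,x)$ in which $S=P_\mu$ has the largest possible order. Let $\Lambda$ be the set of $x$-invariant $\mu'\in\Irr(M)$ with $P_{\mu'}=S$. Let $C$ be the group of elements of $G/M$ that centralize $x$, normalize $S$ and fix $\delta$. In steps (i)--(iv) we find $\mu'\in\Lambda$ with
\begin{equation}\label{eq:reg}
\omega_{\mu'}(x,y)=1\qquad\text{for all }y\in C_{\mu'}.
\end{equation}

(i) Assume (b). We quote \cite[Proposition 3.3]{HH} in the following form. Let $Q\le N$ be normal subgroups of a group of odd order, with $Q$ a $q$-group and $N/Q$ a $p$-group, $q\ne p$. Let $g$ be a $p'$-element fixing $\beta\in\Irr(Q)$. Then there is a $g$-invariant $\beta'\in\Irr(Q)$, with $N_{\beta'}=N_\beta$, that extends to the stabilizer of the coset $Qg$ in its inertia group.

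For each prime $q$ dividing $|M|$, apply this in $G/O_{q'}(M)$ to the factor of $\mu$ on the Sylow $q$-subgroup, with $N$ the image of $K$. The product $\mu'$ of the resulting characters lies in $\Lambda$. It extends to the preimage of $C_{\mu'}$, so \eqref{eq:reg} holds.

(ii) Assume (a), and fix $y\in C$. Let $A$ be the Hall $p'$-subgroup of the abelian group $\langle x,y\rangle$. Then $\delta$ is not $A$-monomial. Take $A_1$ as in Lemma~\ref{lem:coprime}(3). The Sylow $p$-subgroup of $\langle x,y\rangle$ is cyclic, so $\langle x,y\rangle/A_1$ is cyclic. The kernel of a homomorphism from $\mathbb Z^2$ onto a cyclic group contains a member of a basis of $\mathbb Z^2$. Hence there are
\[
a=x^iy^j,\qquad b=x^ky^l,\qquad il-jk=1,
\]
with $b\in A_1$. We have $\langle a,b\rangle=\langle x,y\rangle$, and $\omega_{\mu'}(a,b)=\omega_{\mu'}(x,y)$ for every $\mu'$ fixed by this group.

(iii) Let $\mu'$ be fixed by $x$ and $y$, and put $S'=P_{\mu'}$. We show that
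\begin{equation}\label{eq:equiv}
S'=S\quad\Longleftrightarrow\quad S\le S'\ \text{ and }\ C_{S'}(b)=C_S(b).
\end{equation}
Suppose that the right side holds. Let $\delta'\in\Irr(S')$ be the $b$-invariant character whose Glauberman correspondent is $\delta_b$. Then $\delta'$ is $A$-invariant and lies over $\zeta$. Since $\delta_b$ is not $A$-monomial, Lemma~\ref{lem:coprime} shows that $\delta'$ is not $\langle x'\rangle$-monomial for some $x'\in A$. So $(\mu',\delta',x')$ is a counterexample, and the choice of $S$ forces $S'=S$.

(iv) By (a) we have $P'\le S$, so $P$ normalizes $S$. Use (F4) to pass from the $S$-invariant characters of $M$ to the characters of $M^*=C_M(\tilde S)$. In $N_G(\tilde S)$ apply Lemma~\ref{lem:count}(1), with $R=C_P(b)$ and $U=C_S(b)$. By \eqref{eq:equiv}, the result is
\[
\sum_{\mu'\in\Lambda,\ \mu'^{\,y}=\mu'}\omega_{\mu'}(x,y)\ \ge\ 0.
\]
This holds for every $y\in C$, and for $y=1$ the sum is $|\Lambda|>0$. Therefore
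\[
\sum_{\mu'\in\Lambda}\ \sum_{y\in C_{\mu'}}\omega_{\mu'}(x,y)>0.
\]
Each inner sum is the sum of the values of a linear character of $C_{\mu'}$. So one of these characters is trivial, which is \eqref{eq:reg}.

(v) In both cases replace $\mu$ by $\mu'$. Steps (v) and (vi) follow the proof of \cite[Lemma 2.3]{HH}. Let $\hat\mu$ be the canonical extension of $\mu$ to $K_\mu$, put $\theta=\hat\mu\delta\in\Irr(K_\mu)$, and let $I$ be the stabilizer of $\theta$ in $G_\mu$. Let $N$ be the preimage of $S\langle x\rangle$ in $G$, and let $\Gamma$ be the preimage of $Sx$. Extend $\theta$ to $\tilde\theta=\tilde\mu\tilde\delta\in\Irr(N)$, where $\tilde\mu$ extends $\hat\mu$ and $\tilde\delta$ is the canonical extension of $\delta$.

By coprime action, the stabilizer of $\Gamma$ in $I$ is the preimage of $SC_\mu$. It fixes $\tilde\delta$, and by \eqref{eq:reg} it fixes $\tilde\mu$. Let $f$ be the function on $N$ that equals $\tilde\theta$ on $\Gamma$ and vanishes elsewhere. Then $f$ is a nonzero linear combination of extensions of $\theta$, and $f^I$ agrees on $\Gamma$ with a positive multiple of $f$. Hence some $\psi\in\Irr(I|\theta)$ does not vanish identically on $\Gamma$.

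(vi) The character $\psi^G$ is irreducible and lies over $\zeta$. So it is induced from a primitive character of $p'$-degree of a subgroup $H$. Write this character as $\nu\beta$, as in (F3), with $\nu$ linear of $p$-power order. Regard $\nu$ as a character of $HM/M$. After conjugation, the irreducible character $\beta^{HM}$ lies over $\mu$. Let $\beta_1$ be its Clifford correspondent on $H_1=(HM)_\mu$, and let $\nu_1=\nu_{H_1}$. Then $(\nu_1\beta_1)^{G_\mu}=\psi^{G_\mu}$.

The restriction of $\beta_1$ to $K_1=H_1\cap K$ is $\hat\mu_{K_1}\gamma$, where the irreducible constituents of $\gamma$ form one $H_1$-orbit in $\Irr(K_1/M)$. The Galois automorphism that inverts $p$-power roots of unity and fixes $p'$-roots of unity fixes $\beta_1$ and $\hat\mu$. So this orbit is closed under complex conjugation. It has odd size, so it contains a real character, which must be principal. Thus $\beta_1$ lies over $\hat\mu_{K_1}$, and it extends to a character $\beta_2$ of $H_2=H_1K_\mu$ lying over $\hat\mu$ \cite[Lemma 2.11]{Is18}.

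Put $\rho=\nu_1^{H_2}$. Since $\rho\beta_2=(\nu_1\beta_1)^{H_2}$ is irreducible, $\rho$ is a monomial irreducible character of $H_2/M$ of $p$-power degree. After conjugation in $G_\mu$, it lies over $\delta$. By the Clifford correspondence, $\psi$ is then induced from $H_2\cap I$. This subgroup contains $K_\mu$, and $\psi$ is nonzero somewhere on $\Gamma$. So after a further conjugation in $I$ we have $x\in H_2/M$.

(vii) Starting from $H_2/M$, perform $S$-reductions along $\delta$, with $x$-invariant linear characters, until an $S$-limit is reached. These are also reductions along $\rho$, so the limit is good by Lemma~\ref{lem:cliff}. The group $H_2/K_\mu$ embeds in $G/K$, so the module of the limit is $0$ by Lemma~\ref{lem:obs}. By Lemma~\ref{lem:coprime}(1), $\delta$ is $\langle x\rangle$-monomial, a contradiction.
\end{proof}

\begin{claim}\label{cl:good}
Let $(G,Z,\zeta)$ be a $p$-monomial triple, and let $D\le B\le K$ be as in $(*_p)$, with $Z\le D$. Let $M_0\le K$ be a normal $p'$-subgroup of $G$, let $\mu_0\in\Irr(M_0)$, and put $X=G_{\mu_0}/M_0$. Let $J$ be a normal $p$-subgroup of $X$ with
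\[
DM_0/M_0\le J\le K_{\mu_0}/M_0.
\]
Then every triple reached from $(X,Z,\zeta)$ by $J$-reductions is good.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:good}(2) it suffices to treat $J$-limits. We use induction on $|G:Z|$.

(i) Suppose that $D$ contains an abelian normal subgroup $A>Z$ of $G$. By Lemma~\ref{lem:order}, we may assume that the first reduction of $X$ uses the image of $A$ and some $\lambda\in\Irr(A|\zeta)$. Since $A$ centralizes $M_0$, this reduction is the group built in the same way as $X$ from $G_\lambda/\ker\lambda$, $M_0$ and $\mu_0$. Induction applies. So we may assume that $(G,Z,\zeta)$ is a $D$-limit.

(ii) The triple is good by Lemma~\ref{lem:good}(1). By Lemma~\ref{lem:obs}, $B$ centralizes $D/Z$. Its $p'$-elements therefore centralize $D$, so $B=D\times M$ with $M$ a normal $p'$-subgroup containing $M_0$. Claim~\ref{cl:main} applies to $M$ and $P=K/M$. Indeed, if $K/B$ is abelian, then $P'$ lies in the image of $D$, which centralizes $M$.

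(iii) Put $\bar X=G_{\mu_0}M/M$ and $S=\bar X\cap P$. Then $S$ is the stabilizer in $P$ of the $M$-orbit of $\mu_0$. The kernel of $X\to\bar X$ is a $p'$-group, so it centralizes $J$. Modulo this kernel, a $J$-limit of $X$ is reached from $\bar X$ by $S$-reductions. By Lemma~\ref{lem:good}(2), it is enough to show that every $S$-limit of $\bar X$ is good.

(iv) Take such a limit, with module $V$. By (F1), the trace of $S$ has a unique irreducible character over the central character. This induces some $\delta\in\Irr(S|\zeta)$. Every $p'$-element of the limit comes from a $p'$-element $x\in\bar X$ that fixes all the linear characters used, and so fixes $\delta$. By Lemma~\ref{lem:count}(2), with $a=x$, $b=1$ and $R=P$, there is an $x$-invariant $\mu\in\Irr(M)$ with $P_\mu=S$. So $\delta$ is $\langle x\rangle$-monomial by Claim~\ref{cl:main}, and $V$ is hyperbolic for $\langle x\rangle$ by Lemma~\ref{lem:coprime}(1).

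(v) By (F2), $V=0$. So the limit is $p$-supersolvable, and it is good by Lemma~\ref{lem:good}(1).
\end{proof}

\begin{claim}\label{cl:nilp}
Let $G$ be as in the Theorem, and let $L\trianglelefteq G$. Then the trace of $L$ in every $L$-limit of $(G,1,1)$ is nilpotent.
\end{claim}

\begin{proof}
We use induction on $|L|$. Fix a prime $p$, with $D\le B\le K$ as in $(*_p)$. We show that in the limit
\begin{equation}\label{eq:cent}
\text{$L$ centralizes every noncyclic $p$-chief factor.}
\end{equation}
This property is invariant under equivalence and passes to reductions. So by Lemma~\ref{lem:order} we may assume that the reductions pass first through an $(L\cap D)$-limit $G_0$, and then through an $(L\cap K)$-limit $T$.

(i) The triple $G_0$ is $p$-monomial, and its distinguished central subgroup is a $p$-group. So it is good. Apply Lemma~\ref{lem:obs} to $L\cap D$ and $L\cap B$. It shows that in $G_0$ we have $L\cap B=(L\cap D)\times M_0$ for a $p'$-group $M_0$. Thus $K_0=L\cap K$ has the normal $p$-complement $M_0$ in $G_0$. If $L\le K$, this proves \eqref{eq:cent}.

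(ii) Suppose $L\cap K<L$. By induction, the trace of $K_0$ in $T$ is nilpotent. Write it as $E\times M_T$, with $E$ a $p$-group and $M_T$ the trace of $M_0$. By (F1), $M_T$ has a unique irreducible character $\mu_T$ over the $p'$-part of the central character. In particular $\mu_T$ is $T$-invariant.

(iii) Split the passage from $G_0$ to $T$ into reductions $G_0,G_1,\dots,G_n=T$ in each of which $A/Z$ is a $p$-group or a $p'$-group. Let $M_i$ be the trace of $M_0$ in $G_i$. Inducing $\mu_T$ back gives characters $\mu_i\in\Irr(M_i)$. Put $X_i=(G_i)_{\mu_i}/M_i$, and let $J$ be the image of $D(K_0)_{\mu_0}$ in $X_0$.

In a $p'$-step, $\mu_{i+1}$ is a Clifford correspondent of $\mu_i$, so $X_{i+1}\cong X_i$ by the Frattini argument. In a $p$-step, $A$ centralizes $M_i$, and $X_{i+1}$ is a $J$-reduction of $X_i$. By Claim~\ref{cl:good}, $X_n=T/M_T$ is good.

(iv) The triple $T/M_T$ is an $E$-limit. Its $p$-chief factors between $E$ and $L$ are cyclic, because $L/(L\cap K)\cong LK/K$. Those above $L$ are centralized by $L$. By Lemma~\ref{lem:obs}, $L$ also centralizes the module of this limit. This proves \eqref{eq:cent}.

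(v) Now \eqref{eq:cent} holds for every $p$ in the given $L$-limit. By (F1), $F(L)/Z$ is a direct product of noncyclic chief factors, so it is central in $L/Z$. It is the Fitting subgroup of the solvable group $L/Z$, and so it contains its own centralizer. Hence $L=F(L)$.
\end{proof}

Claim~\ref{cl:nilp} gives the Theorem. If $L\trianglelefteq G$ and $\theta\in\Irr(L)$, reduce along $\theta$ to an $L$-limit. Then $\theta$ is induced from an irreducible character of a nilpotent section of $L$, so $\theta$ is monomial and $L$ is an M-group. The conditions $(*_p)$ pass to subgroups, so the same argument applies to the normal subgroups of $L$, and in turn to all subnormal subgroups of $G$.

\begin{thebibliography}{99}

\bibitem{Da73} E. C. Dade, \emph{Normal subgroups of M-groups need not be M-groups}, Math. Z. \textbf{133} (1973), 313--317.

\bibitem{Da80} E. C. Dade, \emph{A correspondence of characters}, in: The Santa Cruz Conference on Finite Groups, Proc. Sympos. Pure Math. \textbf{37}, Amer. Math. Soc., 1980, 401--403.

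\bibitem{Da81} E. C. Dade, \emph{Monomial characters and normal subgroups}, Math. Z. \textbf{178} (1981), 401--420.

\bibitem{DL} E. C. Dade and M. Loukaki, \emph{Linear limits of irreducible characters}, preprint, 2004.

\bibitem{Do} L. Dornhoff, \emph{M-groups and 2-groups}, Math. Z. \textbf{100} (1967), 226--256.

\bibitem{Gu} E. L. Gunter, \emph{M-groups with Sylow towers}, Proc. Amer. Math. Soc. \textbf{105} (1989), 555--563.

\bibitem{HH} Z. Huang and Z. Hua, \emph{Supermonomiality of odd-order M-groups}, arXiv:2612.24539.

\bibitem{Is76} I. M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, 1976.

\bibitem{Is84} I. M. Isaacs, \emph{Generalizations of Taketa's theorem on the solvability of M-groups}, Proc. Amer. Math. Soc. \textbf{91} (1984), 192--194.

\bibitem{Is18} I. M. Isaacs, \emph{Characters of Solvable Groups}, Grad. Stud. Math. \textbf{189}, Amer. Math. Soc., 2018.

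\bibitem{IN} I. M. Isaacs and G. Navarro, \emph{Character correspondences and irreducible induction and restriction}, J. Algebra \textbf{140} (1991), 131--140.

\bibitem{Lo01} M. Loukaki, \emph{Normal subgroups of odd order monomial $p^aq^b$-groups}, Ph.D. thesis, University of Illinois at Urbana--Champaign, 2001.

\bibitem{Lo03} M. Loukaki, \emph{Hyperbolic modules and cyclic subgroups}, J. Algebra \textbf{266} (2003), 34--50.

\bibitem{Pa} A. E. Parks, \emph{Nilpotent by supersolvable M-groups}, Canad. J. Math. \textbf{37} (1985), 934--962.

\bibitem{Tu} A. Turull, \emph{Above the Glauberman correspondence}, Adv. Math. \textbf{217} (2008), 2170--2205.

\end{thebibliography}

\end{document}
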